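\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Factor rings and Ore extensions of $\K_2$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the change of rings theorems of Cassidy--Shelton and Conner--Shelton for $\K_2$ algebras. We show that the $\K_2$ property passes neither up nor down a graded Ore extension, contrary to theorems of Cassidy--Shelton and Phan. We replace those theorems by an equivalence, and we determine exactly the sets of relation degrees for which each implication holds.
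\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $A$ a connected graded $K$-algebra, finitely generated in degree 1, with Yoneda algebra $E(A)=\Ext_A(K,K)$. Priddy's Koszul algebras \cite{Priddy,PP} are those for which $E^1(A)$ generates $E(A)$. They are necessarily quadratic. Berger's $N$-Koszul algebras \cite{Berger} have all their relations in degree $N$, and among such algebras they are the ones for which $E^1(A)$ and $E^2(A)$ generate $E(A)$ \cite{GMMZ}. Cassidy and Shelton \cite{CS} kept this generation condition, dropped the restriction on the relations, and called the resulting algebras $\K_2$.

The main theorems of \cite{CS} move the $\K_2$ property from one ring to another. For a factor ring $B=A/J$, it lifts from $B$ to $A$ if $B$ is a $\K_2$ module over $A$ \cite[Theorem 7.4]{CS}. It descends, under a condition in low degrees, if $J$ is generated by one normal regular element \cite[Theorems 8.2 and 9.1]{CS}. Conner and Shelton \cite{CoSh} proved descent for a large class of ideals, but only when $A$ is Koszul. For a graded Ore extension $A=B[z;\sigma,\delta]$, Theorem 10.2 of \cite{CS} states that $A$ is $\K_2$ whenever $B$ is. The converse was left open there, and it is the main theorem of Phan's paper \cite{Phan}.

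Our goal is to extend the theorems on factor rings and to settle the question for Ore extensions. The question needs settling because both statements about Ore extensions are false. What goes wrong with the first is that a defining relation of $B$ can become redundant in $A$. Write $B=T(V)/I$ and $I'=VI+IV$, and lift $\delta$ to a skew derivation $\hat\delta$ of $T(V)$.

\begin{defn}\label{iness}
The skew derivation $\delta$ is \emph{inessential} if $\hat\delta(I)\subset I'$.
\end{defn}

This can be checked on the defining relations of $B$. Our results on Ore extensions are as follows.
\begin{enumerate}
\item If $B$ is $\K_2$ and $\delta$ is inessential, then $A$ is $\K_2$. These two hypotheses together are \emph{equivalent} to the $\K_2$ property for the induced Ore extension of a one-sided product of two copies of $B$ (Theorem \ref{Ore}).
\item Ascent from $B$ to $A$ holds for all $B$ with relation degrees in a set $\NN$ if and only if $\NN$ contains no two consecutive integers (Theorem \ref{gap}). Ascent can first fail in any cohomological degree $n\ge3$, and $E(A)$ need not be finitely generated (Theorems \ref{gap} and \ref{late}).
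\item Descent from $A$ to $B$ fails for every nonempty $\NN$. If each $E^n(B)$ is required to be finite dimensional, it holds if and only if $\NN=\{2\}$ (Theorem \ref{converse}).
\end{enumerate}
No change in the definition of $\K_2$ can restore closure. A class of algebras that contains the 3-Koszul algebras and is closed under graded Ore extensions must contain a quadratic algebra that is not Koszul (Corollary \ref{nogo}).

Factor rings are treated first, in Section 3. Theorem \ref{large} contains Theorem 7.4 of \cite{CS} and adds a converse, which extends Theorem 8.2 of \cite{CS} from projective dimension one to any finite projective dimension. Theorem \ref{small} removes the Koszul hypothesis from the main theorem of \cite{CoSh}, and it contains Theorem 9.1 of \cite{CS} as well. As with Ore extensions, the required condition is that no defining relation is lost. Section 4 proves the equivalence for Ore extensions, Section 5 deals with ascent, and Section 6 with descent.

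\section{Notation}

A \emph{graded algebra} is an algebra $A=T(V)/I$, where $V$ is finite dimensional and $I\subset T(V)_{\ge2}$ is a homogeneous ideal. All of our examples are finitely presented, as is required in \cite{CS}. The elements of $I\setminus I'$ are the \emph{essential} relations, and the \emph{relation degrees} of $A$ are the degrees in which $I/I'$ is nonzero. Modules are graded left modules, bounded below and locally finite. Duals and $\Hom$ spaces are graded. Results of \cite{CS} are numbered as in the arXiv version.

In $E^{n,m}(A)$ the index $n$ is the cohomological degree, and we call $m\ge n$ the internal degree. The product is written $\star$, and $D(A)$ is the subalgebra generated by $E^1(A)$ and $E^2(A)$. So $A$ is $\K_2$ if $E(A)=D(A)$. A module $M$ is a \emph{$\K_2$ module} if $\Ext_A(M,K)=D(A)\star\Ext^0_A(M,K)$; see \cite[Lemma 7.2]{CS}.

We compute $\Tor^A=\Tor^A(K,K)$ from the bar complex $\bigoplus_n A_+^{\otimes n}$, with
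\[
\partial[a_1|\cdots|a_n]=\sum_{i=1}^{n-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_n].
\]
Its dual is the cobar complex $\Omega(A)=T(A_+^*)$, a dg algebra under concatenation with cohomology $E(A)$. Likewise $\Omega(A,M)=\bigoplus_n(A_+^{\otimes n}\otimes M)^*$ is a left dg $\Omega(A)$-module with cohomology $\Ext_A(M,K)$. Concatenation gives the Yoneda products, up to signs that will not matter. There is a natural isomorphism
\begin{equation}\label{tor2}
\Tor_2^A\cong I/I',\qquad \textstyle\sum_i[a_i|b_i]\mapsto\sum_i\hat a_i\hat b_i,
\end{equation}
where hats denote lifts to $T(V)_+$.

The diagonal part $\bigoplus_nE^{n,n}(A)$ is generated by $E^1(A)$. Hence a quadratic algebra is $\K_2$ exactly when it is Koszul. For a Koszul algebra with Hilbert series $H_A(s)$, the coefficient of $s^n$ in $H_A(s)^{-1}$ is $(-1)^n\dim E^n(A)$.

We need two facts about an algebra $B$ defined by a minimal set $R$ of monomials. For a word $b\ne0$ in $B$, let $L(b)$ be the set of words $a\neq0$ such that $ab=0$ but $a'b\ne0$ for each proper suffix $a'$ of $a$. A \emph{chain} is a sequence $(a_n,\ldots,a_1)$ in which $a_1$ is a letter and $a_{i+1}\in L(a_i)$. The chains form a basis of a minimal resolution of $K$, with differential $(a_n,\ldots,a_1)\mapsto a_n\cdot(a_{n-1},\ldots,a_1)$ \cite[Lemma 5.2]{CS}. The evident map to the bar resolution is a chain map, so the cycles $[a_n|\cdots|a_1]$ give a basis of $\Tor^B_n$. Moreover, $B$ is $\K_2$ if and only if, in every chain, each $a_{i+1}$ is a letter or satisfies $a_{i+1}a_i\in R$ \cite[Theorem 5.3]{CS}.

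\section{$\K_2$ modules and two change of rings theorems}

Let $\phi:A\to B=A/J$ be an epimorphism of graded algebras. Then $\Omega(B)$ is the dg subalgebra of $\Omega(A)$ formed by the cochains that vanish when any argument lies in $J$. Put $Q=\Omega(A)/\Omega(B)$, a dg bimodule over $\Omega(B)$. Restricting the last argument to $J$ gives a surjective chain map
\[
\rho:\Omega^n(A)\to\Omega^{n-1}(A,J),\qquad n\ge1.
\]
It commutes with left multiplication, its kernel is $\Omega(A)\Omega^+(B)$, and it factors through $Q$.

The next lemma is a form of the Leray--Hirsch theorem. Its two parts correspond to the large and the Golod homomorphisms of commutative algebra; see \cite{Levin,Avramov}.

\begin{lemma}\label{LH}
\textup{(1)} Let $W\subset E(A)$ be a bigraded subspace that maps isomorphically onto $\Ext_A(B,K)$ under the map induced by $B\to K$. Then multiplication $W\otimes E(B)\to E(A)$ is bijective.

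\textup{(2)} Let $W\subset H(Q)$ be a bigraded subspace that $\rho$ maps isomorphically onto $\Ext_A(J,K)$. Then multiplication $W\otimes E(B)\to H(Q)$ is bijective.
\end{lemma}

\begin{proof}
Let $X=\Omega(A)$ in (1) and $X=Q$ in (2), and put $\bar X=X/X\Omega^+(B)$. If $U$ is a graded complement to $B_+^*$ in $A_+^*$, then
\[
\Omega(A)=\Omega(B)\oplus\bigl(\Omega(A)\otimes U\otimes\Omega(B)\bigr).
\]
So $X$ is free as a graded right $\Omega(B)$-module.

In (2), $\rho$ identifies $\bar X$ with a shift of $\Omega(A,J)$. In (1) there is an extra summand $K$ in degree 0. Comparing $0\to J\to A\to B\to0$ with $0\to A_+\to A\to K\to0$ then identifies $H(X)\to H(\bar X)$ with $E(A)\to\Ext_A(B,K)$. In both cases $W$ maps isomorphically onto $H(\bar X)$.

Cocycles representing a basis of $W$ define a chain map $W\otimes\Omega(B)\to X$. Filter the two sides by the subcomplexes $W\otimes\Omega^{\ge p}(B)$ and $X\Omega^{\ge p}(B)$. On the $p$th quotients the map is $W\otimes\Omega^p(B)\to\bar X\otimes\Omega^p(B)$, where the differential acts on the first factor only. This is a quasi-isomorphism. The filtrations are finite in each internal degree, so the original map is a quasi-isomorphism too.
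\end{proof}

\begin{thm}\label{large}
Suppose that $B$ is a $\K_2$ module over $A$, of projective dimension $c\le\infty$. Then $B$ is a $\K_2$ algebra if and only if $A$ is $\K_2$ and $E^n(B)=D^n(B)$ for $3\le n\le c+2$.
\end{thm}

\begin{proof}
Since $D(A)$ maps onto $\Ext_A(B,K)$, we may choose $W\subset D(A)$ in Lemma \ref{LH}(1). Note that $1\in W$ and $W^n=0$ for $n>c$. If $B$ is $\K_2$, then $E(A)=W\star\phi^*D(B)\subset D(A)$.

For the converse put $Y=W\star\phi^*D(B)$. Let $e$ lie in $E^1(A)$ or $E^2(A)$, and let $w\in W$ be homogeneous. Then $e\star w$ has cohomological degree at most $c+2$, so it lies in $W\star\phi^*E^{\le c+2}(B)\subset Y$. Hence $e\star Y\subset Y$. As $A$ is $\K_2$ and $1\in Y$, we get $Y=E(A)$. The bijectivity in Lemma \ref{LH}(1) now forces $D(B)=E(B)$.
\end{proof}

\begin{rmk}
If $J$ is generated by a normal regular element of degree 1, then $c=1$ and we recover \cite[Theorem 8.2]{CS}. The bound $c+2$ is optimal in that case, by \cite[Example 8.4]{CS}. We do not know whether it is optimal for $c>1$.
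\end{rmk}

We now assume $J\subset A_{\ge2}$, so that $A$ and $B$ have the same generators.

\begin{thm}\label{small}
Suppose that $J\subset A_{\ge2}$ is a $\K_2$ module over $A$ and that $JA_+\subset A_+J$. Then the following are equivalent:
\begin{enumerate}
\item $A$ is $\K_2$, and every essential relation of $A$ is an essential relation of $B$.
\item $B$ is $\K_2$, and $\phi^*:E(B)\to E(A)$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{tor2}, the condition on relations says that $\phi^*$ is onto in degree 2. So (2) implies (1).

Assume (1). Then $\phi^*$ is onto in degrees 1 and 2, and therefore $\phi^*D(B)=E(A)$. The long exact sequence of the pair $\Omega(B)\subset\Omega(A)$ breaks into sequences
\[
0\to H^{n-1}(Q)\xrightarrow{\ \beta\ }E^n(B)\xrightarrow{\ \phi^*}E^n(A)\to0,
\]
in which $\beta$ is, up to sign, a map of $E(B)$-bimodules.

We have $Q^0=0$ and $Q^1=J^*$. A functional on $J$ is a cocycle of $Q$ exactly when it kills $A_+J+JA_+$, and this space equals $A_+J$. So $\rho$ maps $H^1(Q)$ onto $\Ext^0_A(J,K)$. Since $J$ is a $\K_2$ module,
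\[
\rho\bigl(D(B)\star H^1(Q)\bigr)=E(A)\star\Ext^0_A(J,K)=\Ext_A(J,K).
\]
We may therefore choose $W\subset D(B)\star H^1(Q)$ in Lemma \ref{LH}(2). This gives $H(Q)=D(B)\star H^1(Q)\star E(B)$, and applying $\beta$ gives
\[
\ker\phi^*\subset D(B)\star E^2(B)\star E(B).
\]
Thus $E^n(B)=D^n(B)+\sum_{j\ge2}D^j(B)\star E^{n-j}(B)$, and induction on $n$ shows that $B$ is $\K_2$.
\end{proof}

If $g$ is normal and regular of degree at least 2, then $J=gA$ is free and $JA_+=A_+J$. In this case the implication (1)$\Rightarrow$(2) is the descent statement of \cite[Theorem 9.1]{CS}. The condition on relations is automatic in the following situation.

\begin{cor}\label{deep}
Let $A$ be a $\K_2$ algebra with relation degrees at most $d$, where $d\ge2$. Let $J\subset A_{\ge d}$ be an ideal that is a $\K_2$ module and satisfies $JA_+\subset A_+J$. Then $A/J$ is $\K_2$.
\end{cor}

\begin{proof}
The defining ideals of $A$ and $A/J$ agree in degrees less than $d$. So their inessential parts agree in degrees up to $d$.
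\end{proof}

The case $d=2$ gives the main theorem of Conner and Shelton \cite[Theorem 1.2]{CoSh}. They assume that $A$ is Koszul and that $B$ acts trivially on all of $\Ext_A(B,K)$. The inclusion $JA_+\subset A_+J$ says only that $B$ acts trivially on $\Ext^1_A(B,K)$. For any $d$, the corollary applies to every ideal $J\subset A_{\ge d}$ with $A_+J=JA_+=0$, since such a $J$ is a sum of trivial modules. Related results for commutative local rings can be found in \cite{HS}.

\begin{rmk}
The condition on relations cannot be omitted from the implication that $B$ is $\K_2$, by \cite[Example 9.3]{CS}. Neither can the inclusion $JA_+\subset A_+J$: if $A$ is a free algebra, then every $J$ is a free module and $B$ is arbitrary.
\end{rmk}

\section{Graded Ore extensions I, inessential derivations}

For the rest of the paper $B=T(V)/I$ is a graded algebra, $\sigma$ is a graded endomorphism of $B$, and $\delta$ is a linear map of degree $+1$ with $\delta(ab)=\delta(a)\sigma(b)+a\delta(b)$. The Ore extension is
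\[
A=B[z;\sigma,\delta]=\bigoplus_nz^nB,\qquad bz=z\sigma(b)+\delta(b),\qquad \deg z=1,
\]
and $\iota:B\to A$ is the inclusion. We do not need $\sigma$ to be invertible. All of our counterexamples have $\sigma=1$.

Lift $\delta:V\to B_2$ to $V\otimes V$ and extend it to a $\sigma$-derivation $\hat\delta$ of $T(V)$. It preserves $I$ and $I'$, so it induces a map $\bar\delta:I/I'\to I/I'$ of degree $+1$. Thus $\delta$ is inessential exactly when $\bar\delta=0$.

The maps $\check\delta=\sum_{i+j=n-1}1^{\otimes i}\otimes\delta\otimes\sigma^{\otimes j}$ on $B_+^{\otimes n}$ commute with $\partial$. Let $\zeta:E^{n,m}(B)\to E^{n,m-1}(B)$ be the map induced by their duals, and put $Z=\ker\zeta$. The exact sequence and the product rule below come from \cite[Section 10]{CS}. We include the proof because part (3) differs from what is claimed there.

\begin{lemma}\label{les}
There is an exact sequence
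\[
\cdots\to E^{n-1,m-1}(B)\xrightarrow{\alpha}E^{n,m}(A)\xrightarrow{\iota^*}E^{n,m}(B)\xrightarrow{\zeta}E^{n,m-1}(B)\xrightarrow{\alpha}E^{n+1,m}(A)\to\cdots
\]
with the following properties.
\begin{enumerate}
\item $\alpha(\iota^*f)=\pm f\star\alpha(1)$ for $f\in E^n(A)$, and $\alpha(1)\in E^1(A)$.
\item $\zeta(f\star h)=\zeta f\star\sigma^*h+f\star\zeta h$.
\item $\zeta$ vanishes on $E^0(B)$ and $E^1(B)$. On $E^2(B)$ it is the transpose of $\bar\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=A\otimes_BK$. Right multiplication by $z$ gives an exact sequence of $A$-modules $0\to C(-1)\to C\to K\to0$. Since $A_B$ is free, $\Ext_A(C,K)=E(B)$, and the map $C\to K$ induces $\iota^*$. On the resolution $A\otimes B_+^{\otimes\bullet}$ of $C$, right multiplication by $z$ lifts to the chain map
\[
a\otimes\xi\mapsto az\otimes\sigma^{\otimes n}\xi+a\otimes\check\delta\xi.
\]
The functor $\Hom_A(-,K)$ kills the first term, and we obtain the stated sequence.

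Its maps are left $E(A)$-linear up to sign, which gives (1). Part (2) already holds for cochains. The first claim of (3) holds for degree reasons. For the second, observe that \eqref{tor2} carries the class of $\check\delta\sum_i[a_i|b_i]$ to the class of $\hat\delta(\sum_i\hat a_i\hat b_i)$.
\end{proof}

In particular $Z=\iota^*E(A)$ is a subalgebra of $E(B)$. Also, $\bar\delta$ does not depend on the choice of lift, and its image is the kernel of $\Tor_2^B\to\Tor_2^A$.

\begin{rmk}
Lemma 10.1 of \cite{CS} asserts that $\zeta$ always vanishes on $E^2(B)$. The cochain $g$ in its proof is not well defined, because $\check\delta$ can send a 2-cycle to a cycle that is not a boundary. This happens in \cite[Example 10.4]{CS}, where $\hat\delta$ takes the essential relation $xyx$ to the essential relation $xy^2x$.
\end{rmk}

To state the theorem we need one construction. Take two copies $B_i=T(V_i)/I_i$ of $B$ and form the one-sided product
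\[
\tilde B=T(V_1\oplus V_2)/\la I_1,\ I_2,\ V_1V_2\ra.
\]
Multiplication $B_2\otimes B_1\to\tilde B$ is bijective. The maps $\sigma$ and $\delta$ on the two copies extend to the free product and preserve the ideal generated by $V_1V_2$. So they define an Ore extension $\tilde A=\tilde B[z;\sigma,\delta]$.

\begin{thm}\label{Ore}
The following are equivalent:
\begin{enumerate}
\item $B$ is $\K_2$ and $\delta$ is inessential.
\item $A$ is $\K_2$ and $\iota^*:E(A)\to E(B)$ is surjective.
\item $\tilde A$ is $\K_2$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof that (1) implies (2) is the argument of \cite{CS}. By Lemma \ref{les}, $\zeta$ vanishes on the generators of $E(B)$, and hence everywhere. So $\iota^*$ is onto, $E(B)=\iota^*D(A)$, and
\[
E(A)=D(A)+\alpha(\iota^*D(A))=D(A).
\]
Conversely, (2) makes $E(B)$ a quotient of $E(A)$ and forces $\zeta=0$. This gives (1).

We next describe $E(\tilde B)$. Let $p_1,p_2:\tilde B\to B$ be the projections onto the two copies. The algebra $\tilde B$ is free as a right $B_1$-module, and $\tilde B\otimes_{B_1}K=\tilde B/\ker p_2$. So Lemma \ref{LH}(1) applies to $p_2$ with $W=p_1^*E(B)$, and it identifies
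\[
E(B)\otimes E(B)=E(\tilde B),\qquad f\otimes h=p_1^*f\star p_2^*h.
\]
The algebras $\tilde B$ and $E(\tilde B)$ are graded by the free monoid on the symbols $1,2$. By the identification, only the words $1^a2^b$ occur in $E(\tilde B)$. Hence $p_2^*h\star p_1^*f=0$ when $f$ and $h$ have positive degree. It follows that $Z\otimes Z$ is a subalgebra of $E(\tilde B)$. The projections commute with $\sigma$ and $\delta$, so the map $\tilde\zeta$ attached to $\tilde A$ is
\[
\tilde\zeta=\zeta\otimes\sigma^*+1\otimes\zeta.
\]

If (1) holds, then $\tilde B$ is $\K_2$ and $\tilde\zeta=0$. So (1)$\Rightarrow$(2), applied to $\tilde B$, gives (3).

Now assume (3). Then $\ker\tilde\zeta$ is a quotient of $E(\tilde A)$, so it is generated in degrees 1 and 2. By Lemma \ref{les}(3), its components in those degrees lie in $Z\otimes Z$. Therefore $\ker\tilde\zeta\subset Z\otimes Z$.

Suppose that $\zeta\ne0$. Choose $n$ with $\zeta E^n(B)\ne0$, and then the least $m$ for which there is $s\in E^{n,m+1}(B)$ with $r=\zeta s\neq0$. Thus $\zeta$ vanishes on $E^{n,m}(B)$. We claim there are $0\neq r'\in E^{n,m}(B)$ and $s'\in E^{n,m+1}(B)$ with
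\[
\sigma^*r'+\zeta s'=0.
\]
If $\sigma^*$ has a kernel on $E^{n,m}(B)$, take $r'$ in that kernel and $s'=0$. Otherwise $\sigma^*$ is bijective on this finite dimensional space, and we take $s'=s$ and $r'=-(\sigma^*)^{-1}r$.

The element $t=s\otimes r'+r\otimes s'$ satisfies
\[
\tilde\zeta t=r\otimes(\sigma^*r'+\zeta s')=0,\qquad (\zeta\otimes1)t=r\otimes r'\ne0.
\]
So $t$ lies in $\ker\tilde\zeta$ but not in $Z\otimes Z$, a contradiction. We conclude that $\zeta=0$, so $\delta$ is inessential and $E(\tilde B)=\ker\tilde\zeta$. Then $E(\tilde B)$ is generated in degrees 1 and 2, and so is its quotient $E(B)$.
\end{proof}

One cannot replace $\tilde A$ by $A$ in (3). Example \ref{both} and Section 6 show that $A$ can be $\K_2$ when either half of (1) fails.

\section{Graded Ore extensions II, passing from $B$ to $A$}

When we define a derivation on some of the generators of an algebra, it is understood to vanish on the others.

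\begin{thm}\label{gap}
Let $\NN$ be a set of integers greater than 1. The following are equivalent:
\begin{enumerate}
\item Every graded Ore extension of a $\K_2$ algebra with relation degrees in $\NN$ is $\K_2$.
\item $\NN$ contains no two consecutive integers.
\end{enumerate}
\end{thm}

\begin{proof}
Under (2) the map $\bar\delta$ is zero, since it has degree $+1$, and Theorem \ref{Ore} applies. Suppose instead that $N,N+1\in\NN$, and let
\[
B=K\la x,u,v_0,v_1\ra/\la x^{N-1}v_0,\ x^{N-1}uv_1\ra,\qquad\delta(v_0)=uv_1.
\]
There are no chains of length 3, so $B$ has global dimension 2 and is $\K_2$. The derivation $\hat\delta$ sends the first relation to the second and the second to zero. By Lemma \ref{les}, $E^2(A)$ is supported in internal degrees 2 and $N$, so $D^3(A)$ is supported in internal degrees 3 and $N+1$. But $E^{3,N+2}(A)\cong E^{2,N+1}(B)\ne0$.
\end{proof}

The failure also occurs among noetherian Artin--Schelter regular domains.

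\begin{ex}\label{heis}
Put $t=xy-yx$ and $B_0=K\la x,y\ra/\la xt-tx,\ yt-ty\ra$. This is the enveloping algebra of the three dimensional Heisenberg Lie algebra. Its trivial module has minimal resolution
\[
0\to B_0(-4)\to B_0(-3)^2\to B_0(-1)^2\to B_0\to K\to0,
\]
so $B_0$ is 3-Koszul. The polynomial extension $B=B_0[w]$ is $\K_2$ by Theorem \ref{gap}. Since $t$ is central, $\delta(w)=t$ defines a derivation of $B$.

In $A=B[z;\delta]$, the elements $w$ and $z$ commute with $x$ and $y$, and $t=wz-zw$. The two cubic relations follow from these quadratic ones, so $A$ is quadratic. However,
\[
H_A(s)^{-1}=(1-s)^4(1-s^2)=1-4s+5s^2-5s^4+4s^5-s^6
\]
has a negative coefficient at $s^4$. So $A$ is not Koszul, and hence not $\K_2$. The algebra $A$ is a familiar one: it is the enveloping algebra of the five dimensional Heisenberg Lie algebra.
\end{ex}

\begin{cor}\label{nogo}
\textup{(1)} All iterated graded Ore extensions of $N$-Koszul algebras are $\K_2$ if and only if $N\ne3$.

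\textup{(2)} Any class of graded algebras that contains the 3-Koszul algebras and is closed under graded Ore extensions contains a quadratic algebra that is not Koszul.
\end{cor}

\begin{proof}
An Ore extension adds only quadratic relations, so all relation degrees stay in $\{2,N\}$. Apply Theorem \ref{gap} and Example \ref{heis}.
\end{proof}

In the proof of Theorem \ref{gap} the failure is visible in $E^3(A)$. In view of Theorem \ref{large}, one might hope that it is always visible in low degrees. The next lemma will let us show otherwise. When $\sigma=1$, define a map from the bar complex of $B$ to that of $A$ by
\[
S[b_1|\cdots|b_n]=\sum_{i=0}^n(-1)^i[b_1|\cdots|b_i|z|b_{i+1}|\cdots|b_n].
\]

\begin{lemma}\label{shuffle}
Let $\sigma=1$.
\begin{enumerate}
\item If $\partial\xi=0$ and $\check\delta\xi=0$, then $S\xi$ is a cycle.
\item Let $c\in T(V)$ be homogeneous of degree at least 2. Suppose that $\hat\delta(c)\in I$ and that its class is not in the image of $\bar\delta$. Then there is a 2-cocycle $h$ on $A$ with $h([z|c]-[c|z])=1$.
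\end{enumerate}
\end{lemma}

\begin{proof}
The rule $bz-zb=\delta(b)$ gives $\partial S+S\partial=\check\delta$, which proves (1).

In (2), the cycle $S[c]=[z|c]-[c|z]$ corresponds under \eqref{tor2} to the relation $zc-cz$ of $A$. The tensor $zc-cz+\hat\delta(c)$ has degree at least 3 and lies in the ideal generated by the quadratic relations $xz-zx-\hat\delta(x)$, $x\in V$. So it is not essential, and $S[c]$ represents the image of $-\hat\delta(c)$ under $\Tor_2^B\to\Tor_2^A$. This image is nonzero, because the kernel of that map is the image of $\bar\delta$.
\end{proof}

\begin{thm}\label{late}
For each $m\ge2$ there is a monomial $\K_2$ algebra $B$, with relation degrees 2 and 3, and a derivation $\delta$ such that $A=B[z;\delta]$ has the following properties:
\begin{enumerate}
\item $E^n(A)=D^n(A)$ for $n\le m+1$.
\item For each $k\ge1$, $E(A)$ has an indecomposable element of cohomological degree $km+2$. In particular $E(A)$ is not finitely generated.
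\end{enumerate}
\end{thm}

\begin{proof}
The generators of $B$ are $y_i$ for $i\in\mathbb Z/m$, together with $u,u'$ and $v_j,v_j'$ for $j=0,1,2$. Put $c_j=u^jv_j$ and $c_j'=v_j'(u')^j$. The relations are
\[
y_iy_{i+1}\ \ (i\in\mathbb Z/m),\qquad y_mc_0,\quad y_mc_1,\quad c_2,\qquad c_0'y_1,\quad c_1'y_1,\quad c_2'.
\]
For $j=0,1$ let $\delta(v_j)=uv_{j+1}$ and $\delta(v_j')=v_{j+1}'u'$. Then $\hat\delta(c_j)=c_{j+1}$ and $\hat\delta(c_j')=c_{j+1}'$ for $j=0,1$, while $\hat\delta$ kills $c_2$ and $c_2'$. So $\hat\delta$ preserves $I$.

Among the words that occur in chains, the nonempty sets $L(b)$ are
\begin{gather*}
L(y_1)=\{y_m,c_0',c_1'\},\qquad L(y_i)=\{y_{i-1}\}\ \ (i\ne1),\qquad L(y_mu)=\{y_{m-1}\},\\
L(v_0)=\{y_m\},\qquad L(v_1)=\{y_mu\},\qquad L(v_2)=\{u^2\},\qquad L(u')=\{v_2'u'\}.
\end{gather*}
The criterion of Section 2 shows that $B$ is $\K_2$.

Call a cycle a \emph{string} if it is obtained from a nonempty run $[y_i|y_{i+1}|\cdots|y_j]$, of any length, by two optional steps. If the run starts with $y_1$, we may add an entry $c_0'$ or $c_1'$ on the left. If it ends with $y_m$, we may add an entry $c_0$ or $c_1$ on the right. The cycles $[\cdots|y_mu|v_1]$ and $[\cdots|y_m|c_1]$ differ by $\pm\partial[\cdots|y_m|u|v_1]$. So for $n\ge2$ the strings with $n$ entries form a basis of $\Tor_n^B$, provided that for $n=2$ we add the classes of the relations $c_2$ and $c_2'$. The map $\check\delta$ kills these two classes. It acts on strings by the Leibniz rule, with $c_0\mapsto c_1\mapsto0$ and $c_0'\mapsto c_1'\mapsto0$.

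\emph{Proof of (2).} Let $Y$ stand for the entries $y_1|\cdots|y_m$ repeated $k$ times. Let $\kappa\in E^{km+2}(B)$ take the value $1$ on $[c_1'|Y|c_0]$, the value $-1$ on $[c_0'|Y|c_1]$, and $0$ on all other strings. Then $\kappa\in Z$.

Each proper initial segment $[c_1'|y_1|\cdots]$ of $[c_1'|Y|c_0]$ is the image under $\check\delta$ of the cycle $[c_0'|y_1|\cdots]$. So it is killed by every element of $Z$. Hence every product of two elements of $Z$ of positive degree vanishes on $[c_1'|Y|c_0]$. Thus $\kappa$ is indecomposable in $Z$, and any preimage of $\kappa$ is indecomposable in $E(A)$.

\emph{Proof of (1).} We use induction on $n$, for $3\le n\le m+1$. A string with at most $m+1$ entries cannot have an added entry at both ends. So in degrees $2,\ldots,m+1$ the image of $\check\delta$ is spanned by the strings containing $c_1$ or $c_1'$. It follows that $Z^n=E^{n,n}(B)\subset\iota^*D^n(A)$, and it remains to prove $\alpha(E^{n-1}(B))\subset D^n(A)$.

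By induction and Lemma \ref{les}(1), $\alpha(Z^{n-1})\subset D^n(A)$. A complement to $Z^{n-1}$ in $E^{n-1}(B)$ is spanned by the dual basis elements $\xi^*$ and $\eta^*$ of the two strings
\[
\xi=[y_{m-n+3}|\cdots|y_m|c_1],\qquad\eta=[c_1'|y_1|\cdots|y_{n-2}].
\]
Refine the grading of $A$ by counting the letters of each of the three kinds $y_i$, $v_j$ and $v_j'$. The derivation preserves these counts. By Lemma \ref{les}, the component of $E^{n,n+1}(A)$ with counts $(n-2,1,0)$ is spanned by $\alpha(\xi^*)$. It is enough to find a nonzero element of $D^n(A)$ in this component.

Apply Lemma \ref{shuffle}(2) with $c=c_1$. We may take $h$ to be homogeneous of internal degree 3, with counts $(0,1,0)$. Let $y_i^*\in E^1(A)$ be dual to $y_i$. As $y_i^*(z)=0$, the product $y_{m-n+3}^*\star\cdots\star y_m^*\star h$ takes the value
\[
\pm h([z|c_1]-[c_1|z])=\pm1
\]
on the cycle $S\xi$. So this product is nonzero, and $\alpha(\xi^*)\in D^n(A)$. In the same way, with $h'$ chosen for $c=c_1'$, the product $h'\star y_1^*\star\cdots\star y_{n-2}^*$ is nonzero on $S\eta$. Hence $\alpha(\eta^*)\in D^n(A)$.
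\end{proof}

\begin{ex}\label{both}
With $c_j$ and $\delta(v_j)$ as above, let $B=K\la y,u,v_0,v_1,v_2\ra/\la yc_0,\ yc_1,\ c_2\ra$. This algebra has global dimension 2, and $\delta$ is not inessential. Here $E^n(A)=0$ for $n\ge4$, and $E^3(A)$ is spanned by $\alpha(Z^2)\subset D^3(A)$ and $\alpha([y|c_1]^*)$. The calculation just made shows that the last class is a multiple of $y^*\star h$. So $A$ and $B$ are both $\K_2$, although $\tilde A$ is not.
\end{ex}

\section{Graded Ore extensions III, passing from $A$ to $B$}

Theorem 1.2 of \cite{Phan} states that $B$ is $\K_2$ whenever $A$ is, and Corollary 1.3 there states the same for the Koszul property. The proof uses the injectivity of $\alpha$ on $D(B)$. But the kernel of $\alpha$ is the image of $\zeta$, and this can meet $D(B)$ even when $\delta$ is inessential. We begin with the part of the statement that survives. For enveloping algebras it is due to Blumer \cite[Section 2]{Blumer}, and the argument is his.

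\begin{prop}\label{finite}
If $A$ is Koszul and every $E^n(B)$ is finite dimensional, then $B$ is Koszul.
\end{prop}

\begin{proof}
For $m>n$ we have $E^{n+1,m+1}(A)=0$, so $\zeta$ maps $E^{n,m+1}(B)$ onto $E^{n,m}(B)$. If one of these spaces were nonzero, then infinitely many would be.
\end{proof}

\begin{ex}\label{quad}
Let $B=K\la u,w,x,y\ra/\la yu,\ uw,\ ux-xu\ra$. This algebra comes from \cite{CSPBW}, and it appears in \cite{Phan} with a different derivation. Put $\delta(y)=yx$. This defines a derivation because $yxu\in I$. The relations of $A=B[z;\delta]$ can be written as the reductions
\begin{gather*}
yu\to0,\qquad uw\to0,\qquad ux\to xu,\qquad yx\to yz-zy,\\
zu\to uz,\qquad zw\to wz,\qquad zx\to xz.
\end{gather*}
They decrease words in the lexicographic order read from the right, with $x>w>u>z>y$. The overlaps are $yuw$, $yux$, $zuw$ and $zux$. The first three reduce to $0$ both ways, and the last reduces to $xuz$ both ways. So $A$ has a quadratic Gr\"obner basis and is Koszul \cite{Priddy,PP}.

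No word of length 4 has all three of its quadratic subwords among the leading words. Hence $H_A(s)^{-1}=1-5s+7s^2-4s^3$, and
\[
H_B(s)^{-1}=H_A(s)^{-1}/(1-s)=1-4s+3s^2-s^3-s^4-\cdots.
\]
The coefficient of $s^4$ is negative, so the quadratic algebra $B$ is not Koszul.
\end{ex}

Further examples of this kind are implicit in \cite{KMP,Blumer}: there are Bestvina--Brady Lie algebras that are finitely presented but not of type $FP_3$, and they are ideals of codimension one in Koszul Lie algebras. All quadratic examples depend on a failure of finiteness. In every higher degree, even finiteness is of no help.

\begin{prop}\label{Nhom}
For each $N\ge3$ there is a monomial algebra $B$ with all relations in degree $N$ such that $E(B)$ is finite dimensional, $B$ is not $\K_2$, and some Ore extension $B[z;\delta]$ is $\K_2$.
\end{prop}

\begin{proof}
Take generators $a$, $u$, $b_1,\ldots,b_{N-1}$ and $v_0,\ldots,v_{N-1}$. Put $b=b_1\cdots b_{N-1}$ and $c_j=v_ju^j$. The relations are
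\[
ba\qquad\text{and}\qquad r_j=c_j\,b_1\cdots b_{N-1-j}\quad(0\le j\le N-1),
\]
where $r_{N-1}=c_{N-1}$. Let $\delta(v_j)=v_{j+1}u$ for $j\le N-2$. For these $j$ we have $\hat\delta(c_j)=c_{j+1}$ and $\hat\delta(r_j)=r_{j+1}b_{N-1-j}$, and $\hat\delta$ kills the other two relations. So $\delta$ is a well defined inessential derivation, and $\iota^*$ is onto in degrees up to 2.

The letters $v_j$ occur in relations only in the first position, so $L(w)$ is empty for any word $w$ that begins with one of them. Every element of $L(u)$ or $L(b_i)$ is such a word. Also $L(a)=\{b\}$ and $L(b)=\{c_0,\ldots,c_{N-2}\}$. Hence $B$ has global dimension 3, and $\Tor_3^B$ has the basis
\[
q_j=[c_j|b|a],\qquad 0\le j\le N-2,
\]
with $q_j$ in internal degree $N+1+j$. Since $D^3(B)$ lies in internal degree $N+1$, the algebra $B$ is not $\K_2$.

We have $\check\delta q_j=q_{j+1}$ for $j<N-2$, and $\check\delta q_{N-2}=0$. So $Z^3$ is spanned by $q_0^*$, the space $E^4(A)$ is one dimensional, and $E^n(A)=0$ for $n\ge5$. Choose a 2-cocycle $f$ on $A$, of internal degree $N$, with $f[b|a]=1$. Then $v_0^*\star f$ restricts to $q_0^*$. Together with $\alpha(E^2(B))=\alpha(Z^2)\subset D^3(A)$, this gives $E^3(A)=D^3(A)$.

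Finally put $c=c_{N-2}$, and choose $h$ as in Lemma \ref{shuffle}(2). The value of $h\star f$ on the cycle $Sq_{N-2}$ is
\[
h([z|c]-[c|z])\,f[b|a]+h[c|b]\,f([z|a]-[a|z]).
\]
The first term is 1. The second is 0, because $f$ has internal degree $N>2$. So $h\star f$ spans $E^4(A)$, and $A$ is $\K_2$.
\end{proof}

\begin{thm}\label{converse}
Let $\NN$ be a nonempty set of integers greater than 1. There is an algebra $B$ with relation degrees in $\NN$ that is not $\K_2$ but has a $\K_2$ graded Ore extension. It can be chosen with every $E^n(B)$ finite dimensional if and only if $\NN\ne\{2\}$.
\end{thm}

\begin{proof}
If $\NN$ contains some $N\ge3$, use Proposition \ref{Nhom}. If $\NN=\{2\}$, use Example \ref{quad}. In that case every $\K_2$ Ore extension of $B$ is quadratic, hence Koszul, so Proposition \ref{finite} rules out an example in which every $E^n(B)$ is finite dimensional.
\end{proof}

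\end{document}
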